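\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\A{{\mathbb A}}
\newcommand\Ac{{\mathbb A}^{c}}
\newcommand\Z{{\mathbb Z}}
\newcommand\NP{{\textsf{NP}}}
\newcommand\BIS{\#\mathrm{BIS}}
\newcommand\SAT{\#\mathrm{SAT}}
\newcommand\IMP{\#\mathrm{IMP}}
\newcommand\nCSP{\#\mathrm{CSP}}
\newcommand\leAP{\le_{\mathrm{AP}}}
\newcommand\eqAP{\equiv_{\mathrm{AP}}}
\DeclareMathOperator\CSP{CSP}
\DeclareMathOperator\pr{pr}

\begin{document}

\title{Approximate counting for conservative relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every finite 3-conservative relational structure $\A$,
counting the solutions of $\CSP(\A)$ is either possible in polynomial time, or
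equivalent under approximation preserving reductions to $\BIS$ or to $\SAT$.
The criterion is decidable. In particular, it classifies approximate counting
of list homomorphisms to every digraph.
\end{abstract}

\maketitle

\section{Introduction}

Universal algebra has given a complete classification of the complexity of
exactly counting the solutions of a constraint satisfaction problem
(CSP)~\cite{bulatov-counting,dyer-richerby}. Approximate counting is much less
understood. One reason is that a primitive positive definition tells us which
tuples have a witness, but not how many witnesses they have. Exact reductions
remove these multiplicities by interpolation, which is not available when the
answers are only approximate.

In this paper, we classify approximate counting for all finite structures that
let us give each variable a list of allowed values. There are three cases: the
problem is solvable exactly in polynomial time, or it is as hard to approximate
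as the number of independent sets in a bipartite graph ($\BIS$), or it is as
hard to approximate as the number of satisfying assignments of a Boolean
formula ($\SAT$). The last case occurs in the presence of either of two
explicit obstructions. The domain and the arities are arbitrary. Our algorithms
handle all lists, while our hardness proofs need only lists of size at most
three.

The method comes from Kazda's proof that tractable 3-conservative structures
with binary relations have bounded width~\cite{kazda}. He takes a smallest
instance defining a given relation, cuts the list of each variable down to the
values used by three chosen solutions, and ends up reasoning about two-element
lists. We show that this shrinking also controls multiplicities. In a smallest
definition of a three-element relation, either each tuple has one witness, or
some variable with a two-element list breaks the definition into smaller ones.

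Three earlier classifications are closest to ours. Dyer, Goldberg and Jerrum
proved a trichotomy for the two-element domain~\cite{dgj}. Galanis, Goldberg
and Jerrum proved one for list homomorphisms to undirected graphs~\cite{ggj}.
Chen, Dyer, Goldberg, Jerrum, Lu, McQuillan and Richerby classified weighted
languages that contain \emph{all unary weight functions}~\cite{chen}. That
hypothesis is much stronger than having lists, and it changes the answer:
linear equations over $\Z_2$ are easy to count with lists and hard with
weights. To our knowledge, the unweighted problem was open for digraphs and for
relations of higher arity on three or more elements. Our first obstruction is
essentially the one found by Takhanov for minimum cost
homomorphisms~\cite{takhanov}. Other borrowed ideas are credited where we use
them.

\section{Preliminaries}

Throughout, $\A$ is a relational structure with a finite universe $A$ and
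finitely many basic relations. It is \emph{conservative} if every subset of $A$
is a basic relation, and \emph{3-conservative} if this holds for the nonempty
subsets of size at most three. We denote by $\Ac$ the structure $\A$ with all
subsets of $A$ added.

An \emph{instance} $I$ of $\CSP(\A)$ has finitely many variables and
constraints. Each constraint applies equality or a basic relation to a tuple of
variables. As in~\cite{kazda}, the intersection $B_x\subseteq A$ of the unary
constraints on $x$ is the \emph{potato} of $x$. We write $\#I$ for the number
of solutions of $I$, and $\nCSP(\A)$ for the problem of computing $\#I$.
Equality constraints are only a convenience, since merging two equal variables
does not change $\#I$.

A \emph{gadget} is an instance of $\CSP(\Ac)$ with a distinguished tuple of
distinct \emph{free} variables. A solution is a \emph{witness} for the tuple of
values that it gives to the free variables. The \emph{multiplicity} of a tuple
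is the number of its witnesses. The gadget \emph{defines} the relation formed
by the tuples of positive multiplicity, and it is \emph{exact} if no
multiplicity exceeds one. If $\A$ is 3-conservative, then a gadget whose
potatoes have at most three elements can be written as an instance of
$\CSP(\A)$.

A relation is \emph{definable} if some gadget defines it, that is, if it has a
primitive positive definition in $\Ac$. Definable relations are closed under
intersection, composition and projection. They are also closed under
restricting a coordinate to any subset of $A$, and in particular under
\emph{pinning} it to one value. A relation with $n\ge1$ tuples is definable if
and only if all $n$-ary polymorphisms of $\Ac$ preserve it~\cite{bodnarchuk,geiger},
so definability is decidable. A \emph{Maltsev} operation is an operation $p$
with $p(x,y,y)=p(y,y,x)=x$.

We view a binary relation as a bipartite graph and speak of neighbors in it. A
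relation $R\subseteq\prod_i D_i$ is \emph{subdirect} if it projects onto every
$D_i$. If $R$ is subdirect and $s\in\prod_iD_i\setminus R$, then a \emph{hole}
for $s$ is an inclusion-minimal set $H$ of coordinates such that
$s_{|H}\notin\pr_HR$. Every hole has at least two elements.

For counting problems $f$ and $g$, we write $f\leAP g$ if there is an
\emph{approximation preserving reduction}~\cite{dggj} from $f$ to $g$. This is
a randomized algorithm which, given $w$ and $\varepsilon$, runs in time
polynomial in $|w|$ and $1/\varepsilon$, may ask for values of $g$ with inverse
polynomial relative error, and with probability at least $3/4$ returns $f(w)$
up to a factor $e^{\varepsilon}$. We write $f\eqAP g$ if there are reductions
both ways. Let $\IMP$ be the problem of counting the satisfying assignments of
a conjunction of implications $u\Rightarrow v$ and unit clauses on Boolean
variables.

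\begin{theorem}[\cite{dggj}]\label{thmAP}
\leavevmode
\begin{enumerate}
\item Every problem $f$ in $\#\mathsf P$ satisfies $f\leAP\SAT$.
\item If some $\NP$-hard problem can be solved in polynomial time given the
values of $f$ up to a factor of two, then $\SAT\leAP f$.
\item $\IMP\eqAP\BIS$.
\end{enumerate}
\end{theorem}

The second part holds because $\SAT$ has a fully polynomial randomized
approximation scheme relative to an $\NP$ oracle~\cite{valiant-vazirani}.
In~\cite{dggj}, the problem $\IMP$ is called $\#\mathrm{1p1nSAT}$.

\section{Soft, rigid, and affine pairs}

From now on, $\A$ is 3-conservative. A \emph{pair} is a two-element subset of
$A$. A \emph{literal} on the pair $\{a,b\}$ is an ordering $\ell=(a,b)$ of it,
which we use to read $a$ as $1$ (true) and $b$ as $0$ (false). Its negation is
$\bar\ell=(b,a)$. For literals $\ell$ and $m$, put
\[
N(\ell,m)=\{10,01,00\},\qquad X(\ell,m)=\{10,01\},
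\]
where the first coordinate is read by $\ell$ and the second by $m$. Every
three-element subset of a product of two pairs has the form $N(\ell,m)$.

Let $G$ be the graph whose vertices are the literals, with a \emph{soft} edge
$\ell m$ whenever $N(\ell,m)$ is definable and a \emph{firm} edge $\ell m$
whenever $X(\ell,m)$ is definable. Loops are allowed, and so are parallel edges
of the two kinds. Graphs of this sort were introduced for optimization
problems in~\cite{takhanov,kolmogorov-zivny}. The equality relation gives a
firm edge $\ell\bar\ell$ for each $\ell$, so both literals on a pair lie in one
component of $G$. We call a pair
\begin{enumerate}
\item \emph{soft} if this component contains a soft edge,
\item \emph{rigid} if it does not,
\item \emph{affine} if the relation $x+y+z=0$ is definable on it, for some
identification of the pair with $\Z_2$.
\end{enumerate}
On an affine pair, pinning $z$ to $1$ defines $x+y=1$. Hence $G$ has a firm
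loop there, and the choice of the identification does not matter. A definable
bijection between two pairs carries an affine pair to an affine pair.

We can now name the two obstructions.
\begin{itemize}
\item $\A$ is \emph{frustrated} if some closed walk of odd length in $G$ uses a
soft edge.
\item $\A$ is \emph{forked} if a relation $\{(a,c),(b,d),(b,e)\}$ is definable,
where $\{a,b\}$ is an affine pair and $c,d,e$ are distinct. We call this
relation a \emph{fork} on $\{a,b\}$.
\end{itemize}

Assume for the rest of this section that $\A$ is not frustrated. Then every
component of $G$ with a soft edge is bipartite, so affine pairs are rigid.
Color each such component properly by the colors \emph{high} and \emph{low}.
For distinct $a,a'\in A$, draw an arrow $a\to a'$ if the pair $\{a,a'\}$ is
rigid or the literal $(a',a)$ is high. Thus a soft pair carries one arrow and a
rigid pair carries both. Exchanging the two colors reverses all arrows.

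\begin{observation}\label{obsSquare}
Let $R$ be a definable binary relation.
\begin{enumerate}
\item If $\{a,a'\}$ is rigid, then the sets of neighbors of $a$ and $a'$ are
equal or disjoint.
\item If $a\to a'$, $c\to c'$ and $(a,c'),(a',c),(a,c)\in R$, then
$(a',c')\in R$.
\item If $a\to a'$, $c\to c'$, $(a,c'),(a',c)\in R$, and at least one of
$\{a,a'\}$, $\{c,c'\}$ is soft, then $(a,c),(a',c')\in R$.
\end{enumerate}
\end{observation}

\begin{proof}
If (1) fails, restrict $R$ to $\{a,a'\}$, a common neighbor, and a neighbor of
just one of $a,a'$. The result has three elements and gives a soft edge at a
literal on $\{a,a'\}$.

In (2) and (3), suppose that $(a',c')\notin R$. The restriction of $R$ to
$\{a,a'\}\times\{c,c'\}$ gives an edge between the literals $(a',a)$ and
$(c',c)$. Its component contains a soft edge: in (2) the edge itself is soft,
and in (3) this is assumed. So both literals are high, which contradicts the
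coloring. In (3), assuming $(a,c)\notin R$ similarly gives an edge between two
low literals.
\end{proof}

Next we describe holes with more than two elements, by shrinking each
coordinate to a pair.

\begin{proposition}\label{propHole}
Let $R$ be a definable relation of arity $k\ge3$ and let $t\notin R$. Assume
that for each $i$, changing $t_i$ to some $c_i$ turns $t$ into a member of $R$.
Put $P_i=\{t_i,c_i\}$.
\begin{enumerate}
\item A tuple from $\prod_iP_i$ lies in $R$ if and only if it differs from $t$
in an odd number of coordinates. Every $P_i$ is affine.
\item If $\A$ is not forked, then each $r\in R$ satisfies $r_i\in P_i$ either
for all $i$ or for none.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\ell_i=(t_i,c_i)$. For $i\ne j$, pinning all other coordinates as in
$t$ gives an edge $\ell_i\ell_j$. So all the $\ell_i$ lie in one component,
which contains a closed walk of length three. Therefore all the $P_i$ are
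rigid, and no definable subset of $P_i\times P_j$ has exactly three elements.

Let $v\in\prod_iP_i$ differ from $t$ in $d$ coordinates. We use induction on
$d$, the cases $d\le1$ being given. If $d$ is even, choose two of these
coordinates and pin all others as in $v$. In the resulting square, the two
corners at distance $d-1$ from $t$ lie in $R$ and the corner at distance $d-2$
does not. Hence $v\notin R$.

If $d$ is odd, choose three of the coordinates and pin all others as in $v$.
Name the values so that $v$ becomes $111$. By induction, $100$, $010$ and $001$
lie in $R$, while $000$, $110$, $101$ and $011$ do not. If $v\notin R$, the
projection to two of the coordinates has three elements. Hence $v\in R$.

By pinning we now get a parity relation on any three of the pairs, and a
bijection between any two of them. Composing these shows that each $P_i$ is
affine.

(2) For $r\in R$, let $J(r)=\{i:r_i\notin P_i\}$. Suppose that $J(r)$ is
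neither empty nor everything for some $r$, and take such an $r$ with $J(r)$
minimal. We may assume that $1\notin J(r)$ and $2\in J(r)$. By (1), there is
$v\in R\cap\prod_iP_i$ that agrees with $r$ outside $J(r)$. Restrict the first
coordinate of $R$ to $P_1$, the second to $P_2\cup\{r_2\}$, and each remaining
coordinate $i$ to $\{v_i,r_i\}$. Let $T$ be the projection of the result to the
first two coordinates.

If a tuple $u$ of the restricted relation has $u_2\in P_2$, then
$J(u)\subsetneq J(r)$. So $J(u)$ is empty and $u_i=v_i$ for $i\ge3$. Writing
$\bar v_i$ for the other element of $P_i$, we get from (1) that
\[
T\cap(P_1\times P_2)=\{(v_1,v_2),(\bar v_1,\bar v_2)\}.
\]
Also $(v_1,r_2)\in T$, and then $(\bar v_1,r_2)\notin T$ by
Observation~\ref{obsSquare}(1). Thus $T$ is a fork on $P_1$, a contradiction.
\end{proof}

If $H$ is a hole for $s$ in a definable relation $R$ and $|H|\ge3$, then the
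proposition applies to $\pr_HR$ and $t=s_{|H}$.

\begin{corollary}\label{corLinear}
A definable subdirect relation in a product of rigid pairs is the solution set
of a system of linear equations over $\Z_2$.
\end{corollary}

\begin{proof}
Take a tuple $s$ outside the relation, and a hole $H$ for $s$. If $|H|=2$, then
the projection to $H$ is a bijection by Observation~\ref{obsSquare}(1). If
$|H|\ge3$, then it is a parity relation by Proposition~\ref{propHole}(1). In
both cases $s$ violates a linear equation that holds on the relation.
\end{proof}

The following consequence does not need our standing assumption, since each of
its two conditions excludes frustration.

\begin{corollary}\label{corMaltsev}
$\A$ has a Maltsev polymorphism if and only if $G$ has no soft edge.
\end{corollary}

\begin{proof}
The ternary polymorphisms of $\A$ and $\Ac$ are the same, and no Maltsev
operation preserves $N(\ell,m)$. Conversely, suppose that $G$ has no soft edge.
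Consider the tables of all ternary polymorphisms, restricted to the arguments
$(a,b,b)$ and $(b,b,a)$ with $a\ne b$. They form a definable subdirect relation
in a product of rigid pairs. By Corollary~\ref{corLinear}, it contains the sum
of the tables of the three projections. This sum is the table of a Maltsev
operation.
\end{proof}

\section{Main proof: the reductions}

In this section $\A$ may be frustrated. The \emph{size} of a gadget is the sum
of the sizes of its potatoes. A gadget is \emph{minimal} if no smaller gadget
defines the same relation. The first claim of the next observation is Kazda's
shrinking argument.

\begin{observation}\label{obsShrink}
Let $I$ be a minimal gadget for $\{r_1,\dots,r_n\}$. For every choice of
witnesses $s_i$ for $r_i$ and every variable $j$, we have
$B_j=\{s_1(j),\dots,s_n(j)\}$. Moreover:
\begin{enumerate}
\item If $n=2$, then $I$ is exact.
\item If $n=3$ and $r_1$ has more than one witness, then there is a non-free
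variable $j$ with a two-element potato $\{c,d\}$ such that adding $j$ to the
free variables defines
\[
\{(r_1,c),(r_1,d),(r_2,c),(r_3,d)\}.
\]
\end{enumerate}
\end{observation}

\begin{proof}
Replacing $B_j$ by $\{s_1(j),\dots,s_n(j)\}$ keeps a witness for each $r_i$ and
creates no new solutions. By minimality, it does not change $B_j$.

Now let $s$ and $s'$ be witnesses for $r_1$ with $s(j)\ne s'(j)$. Apply the
first claim once with $s$ and once with $s'$. We get that both $s(j)$ and
$s'(j)$ lie in $\{s_2(j),\dots,s_n(j)\}$, for every choice of $s_2,\dots,s_n$.
This is impossible for $n=2$. For $n=3$, it shows that
$B_j=\{s(j),s'(j)\}=\{s_2(j),s_3(j)\}$ for every choice of $s_2$ and $s_3$. So
all witnesses for $r_2$ have one value at $j$, and all witnesses for $r_3$ have
the other.
\end{proof}

Call an edge of $G$ \emph{exact} if its relation has an exact gadget whose
potatoes have at most three elements. By Observation~\ref{obsShrink}, every
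firm edge is exact. For soft edges we have the following substitute.

\begin{proposition}\label{propExact}
For every soft edge $\ell m$, there is a walk of odd length from $\ell$ to $m$
that consists of exact edges, at least one of which is soft.
\end{proposition}

\begin{proof}
Call such walks \emph{good}. We use induction on the size of a minimal gadget
$I$ for $N(\ell,m)$. Let $x,y$ be its free variables. If $I$ is exact, then the
edge itself is a good walk. Otherwise, take the variable $j$ from
Observation~\ref{obsShrink}(2). We will list the triples of values that
$(x,y,j)$ takes in solutions, reading $B_j$ by a suitable literal $u$.

If $00$ has more than one witness, the triples are
\[
000,\quad 001,\quad 101,\quad 010.
\]
Pinning $y$ to $0$ gives a gadget for $N(\ell,\bar u)$ with free variables
$x,j$. Pinning $x$ to $0$ gives a gadget for $N(u,m)$ with free variables
$j,y$. Both are smaller than $I$, so there are good walks from $\ell$ to
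$\bar u$ and from $u$ to $m$. Joining them by the firm edge $\bar uu$ gives a
good walk.

In the remaining case, we may assume by symmetry that $10$ has more than one
witness. The triples are then
\[
100,\quad 101,\quad 000,\quad 011.
\]
Pinning $y$ to $0$ gives a smaller gadget for $N(\bar\ell,u)$, so there is a
good walk $W$ from $\bar\ell$ to $u$. Pinning $j$ to $1$ shows that there is a
firm edge $\ell m$. Go from $\ell$ to $\bar\ell$, along $W$ and back, return to
$\ell$, and take the firm edge to $m$. This walk has length $2|W|+3$, so it is
good.
\end{proof}

\begin{corollary}\label{corBIS}
If $G$ has a soft edge, then $\BIS\leAP\nCSP(\A)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{propExact}, some $N(\ell,m)$ has an exact gadget over $\A$.
Given a bipartite graph, let the vertices on its two sides range over the pairs
of $\ell$ and $m$, respectively, and put a copy of the gadget on each edge. The
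solutions correspond bijectively to the independent sets.
\end{proof}

The next reduction combines the subdivision of edges used in~\cite{takhanov}
with the replacement of vertices by many copies used in~\cite{dggj}. Exactness
is needed because one edge can be replaced by quadratically many gadgets, whose
multiplicities would otherwise outweigh everything else.

\begin{proposition}\label{propFrustrated}
If $\A$ is frustrated, then $\SAT\leAP\nCSP(\A)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{propExact}, there is a closed walk of odd length that
consists of exact edges and uses a soft edge. Take a shortest one, and let $L$
be its length. Composing exact gadgets for a soft edge and two subsequent firm
edges gives an exact gadget for a single soft edge. Therefore no two cyclically
consecutive edges of the walk are firm.

Call a position on the walk a \emph{peak} if the edges before and after it are
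both soft. The other positions are matched up by the firm edges, so the number
$q$ of peaks is odd. Let $p_0,\dots,p_{q-1}$ be the literals at the peaks, in
cyclic order, and put $p_q=p_0$. The segment of the walk from $p_i$ to
$p_{i+1}$ has the form $k_0,k_1,\dots,k_{2e+1}$, where the edges are
alternately soft and firm, and the first and last are soft.

Let $U$ and $U'$ be disjoint sets of variables ranging over the pairs of $p_i$
and $p_{i+1}$. We \emph{connect} them as follows, using exact gadgets only. If
$e=0$, impose $N(k_0,k_1)$ between each variable of $U$ and each variable of
$U'$. If $e>0$, add one variable for each of $k_1,\dots,k_{2e}$ and impose the
edges of the segment between consecutive ones. Then impose $N(k_0,k_1)$ between
each variable of $U$ and the first new variable, and $N(k_{2e},k_{2e+1})$
between the last new variable and each variable of $U'$.

A true variable in $U$ forces the values $0,1,0,1,\dots,0,1$ on the new
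variables, and forces all of $U'$ to be false. If all of $U$ is false, the
values $1,0,\dots,1,0$ are compatible with every assignment of $U'$. So an
assignment of $U\cup U'$ extends to the connection if and only if $U$ or $U'$
is entirely false. It then has at most $2^{2e}$ extensions.

Let $H$ be a graph with $h$ edges. Replace each edge by a path of length $q$,
obtaining a graph $H'$ with $n$ vertices. The independence numbers satisfy
$\alpha(H')=\alpha(H)+h(q-1)/2$, see~\cite{poljak}. Label the vertices along
each new path by $p_0,\dots,p_q$, so that all vertices of $H$ get the label
$p_0$. For each vertex $v$ of $H'$, take a set $U_v$ of $r$ variables ranging
over the pair of its label. Connect $U_v$ and $U_{v'}$ for each edge $vv'$ of
$H'$, and call the resulting instance $I$.

An assignment of the sets $U_v$ extends to a solution if and only if the
vertices $v$ with a true variable in $U_v$ form an independent set. It then has
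at most $2^{Lh}$ extensions. With $T=2^r-1$ and $M=2^{n+Lh}$, we get
\[
T^{\alpha(H')}\le\#I\le M\,T^{\alpha(H')}.
\]
For $r=n+Lh+3$ we have $T>4M$, so knowing $\#I$ up to a factor of two
determines $\alpha(H)$. It remains to apply Theorem~\ref{thmAP}(2).
\end{proof}

\begin{proposition}\label{propForked}
If $\A$ is forked, then $\SAT\leAP\nCSP(\A)$.
\end{proposition}

\begin{proof}
We may assume that $\A$ is not frustrated. Take a minimal gadget for a fork
$\{(a,c),(b,d),(b,e)\}$ on an affine pair, and let $\mu_c,\mu_d,\mu_e$ be the
multiplicities of the three tuples. Its potatoes have at most three elements.
If only the first variable is kept free, then $a$ and $b$ have multiplicities
$\mu_c$ and $\mu_d+\mu_e$. If we also restrict the second variable to
$\{c,d\}$, they have multiplicities $\mu_c$ and $\mu_d$. In one of these two
\emph{weight gadgets} the multiplicities differ. Identify $\{a,b\}$ with $\Z_2$
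so that they are $w_0<w_1$.

Take a gadget for $x+y+z=0$, and shrink its potatoes to the values of three
witnesses for $110$, $101$ and $011$. The tuple $000$ still has a witness,
since otherwise the projection to two coordinates would give a soft loop. So we
have a parity gadget over $\A$. Let $\mu$ be its largest multiplicity.

Let $H$ be a graph with $n$ vertices and $h$ edges whose largest cut has
$\kappa$ edges. Form an instance $I$ with a variable $x_v\in\{a,b\}$ for each
vertex and a variable $z_{uv}$ for each edge. Impose $x_u+x_v+z_{uv}=0$ by the
parity gadget, and attach $r$ copies of the weight gadget to each $z_{uv}$.
With $T=(w_1/w_0)^r$, we have
\[
T^{\kappa}\le \#I/w_0^{rh}\le 2^n\mu^h\,T^{\kappa}.
\]
Some $r=O(n+h)$ makes $T>4\cdot2^n\mu^h$. Then $\#I$, known up to a factor of
two, determines $\kappa$. Computing $\kappa$ is $\NP$-hard, so
Theorem~\ref{thmAP}(2) applies.
\end{proof}

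\section{Main proof: the algorithm}

Until we state the final theorem, we assume that $\A$ is neither frustrated nor
forked, and we use the arrows from Section~3.

Call a nonempty set $C\subseteq A$ \emph{strong} if the arrows inside $C$ form
a strongly connected digraph. The \emph{components} of a set $D\subseteq A$ are
its maximal strong subsets. Every pair carries an arrow, so the components of
$D$ form a chain. A pair that meets two different components is soft, and its
arrow points from the lower component to the higher one. In particular, every
rigid pair in $D$ lies inside one component.

We first describe definable binary relations. The next three observations are
close relatives of the rectangularity results
in~\cite{barto-conservative,bulatov-revisited}, and the second one has a
counterpart for Maltsev algebras in~\cite{bodirsky-moorhead}. We prove them
directly.

\begin{observation}\label{obsLinked}
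Let $C,C'$ be strong and let $R\subseteq C\times C'$ be definable and
subdirect. If $R$ is connected as a bipartite graph, then $R=C\times C'$.
\end{observation}

\begin{proof}
We prove that $R=C\times C'$ under three successively weaker assumptions.

First, suppose that some $a\in C$ is adjacent to all of $C'$, and let $a\to a'$
in $C$. The neighbors of $a'$ form a nonempty subset of $C'$, which is closed
under arrows by Observation~\ref{obsSquare}(2). So $a'$ is also adjacent to all
of $C'$. Since $C$ is strong, $R=C\times C'$.

Second, suppose that any two elements of $C'$ have a common neighbor. We show
by induction on $k\ge2$ that any $k$ elements do. Assume this for $k$, fix
$c_1,\dots,c_{k-1}\in C'$, and let $S$ consist of the $(y,z)\in C'\times C'$
such that $c_1,\dots,c_{k-1},y,z$ have a common neighbor. The relation $S$ is
definable and symmetric, and it contains $(c_1,z)$ for all $z\in C'$. By the
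first case $S=C'\times C'$, which is the claim for $k+1$. So all elements of
$C'$ have a common neighbor, and the first case applies to $R$.

Finally, let $R$ be connected, and let $T$ be the relation on $C'$ of having a
common neighbor. It is definable, reflexive and symmetric, and $T^{2^j}$ is
full for some $j$. If $j\ge1$, the second case shows that $T^{2^{j-1}}$ is full
as well. Hence $T$ is full, and the second case applies to $R$.
\end{proof}

\begin{observation}\label{obsTop}
Each strong set $C$ with $|C|\ge2$ has a largest definable equivalence
$\theta_C$ different from $C\times C$. If $C,C'$ are strong and
$R\subsetneq C\times C'$ is definable and subdirect, then $|C|,|C'|\ge2$, and
the neighbors of each $\theta_C$-class lie in one $\theta_{C'}$-class.
\end{observation}

\begin{proof}
Equality is definable, and the join of two definable equivalences is definable,
being a finite composition of them. So it is enough to show that the join of
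two definable equivalences $\theta,\theta'\ne C\times C$ is not $C\times C$. If
it is, then $\theta\circ\theta'=C\times C$ by Observation~\ref{obsLinked}, so
each $\theta$-class meets each $\theta'$-class.

Choose $a,b$ from different $\theta$-classes and $c,d$ from different
$\theta'$-classes. For each $(u,v)\in\{a,b\}\times\{c,d\}$, choose $e_{uv}$
with $u\mathrel\theta e_{uv}\mathrel{\theta'}v$. Restricting the middle
variable of $\theta\circ\theta'$ to three of the four elements $e_{uv}$, we can
define any three-element subset of $\{a,b\}\times\{c,d\}$. So the literal
$(a,b)$ has soft edges to both $(c,d)$ and $(d,c)$. With the firm edge between
these two, we get a closed walk of length three. Thus $\A$ is frustrated, a
contradiction.

For the second claim, $R$ is disconnected by Observation~\ref{obsLinked}, so
$|C|,|C'|\ge2$. Lying in the same connected component of $R$ is a definable
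equivalence on $C$ with at least two classes, so it is contained in $\theta_C$.
Hence we can map each $c\in C'$ to the $\theta_C$-class that contains its
neighbors. The kernel of this map is definable and has at least two classes, so
it is contained in $\theta_{C'}$.
\end{proof}

\begin{observation}\label{obsComponents}
Let $R\subseteq D\times D'$ be definable and subdirect. The pairs $(C,C')$ of
components of $D$ and $D'$ for which $R$ meets $C\times C'$ form a sublattice
of the product of the two chains. For each such pair, either
$C\times C'\subseteq R$, or every $(a,c)\in R$ satisfies
$a\in C\Leftrightarrow c\in C'$.
\end{observation}

\begin{proof}
The first claim follows from Observation~\ref{obsSquare}(3).

For the second, suppose that some element of $C$ has a neighbor outside $C'$.
We claim that each $c\in C'$ is then adjacent to all of $C$ or to none of it.
After reversing all arrows if necessary, the set $L$ of elements of $C$ with a
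neighbor below $C'$ is nonempty. Let $a\to a'$ in $C$, where $a'$ has a
neighbor $d$ below $C'$. If $c$ is a neighbor of $a$ that is not below $C'$,
then $\{d,c\}$ is soft and $d\to c$, so Observation~\ref{obsSquare}(3) gives
\[
(a,d)\in R\quad\text{and}\quad(a',c)\in R.
\]
As $a$ has some neighbor, the first fact shows that $a\in L$. Since $C$ is
strong, $L=C$. The second fact now shows that the neighbors in $C$ of any
$c\in C'$ are closed under the arrows of $C$. This proves the claim.

Since $R$ meets $C\times C'$, some $c_0\in C'$ is adjacent to all of $C$. If no
element of $C'$ has a neighbor outside $C$, then each $c\in C'$ has a neighbor
in $C$, and $C\times C'\subseteq R$. Otherwise, the claim with the sides
exchanged shows that each $a\in C$ is adjacent to all of $C'$ or to none of it.
Because of $c_0$, we again get $C\times C'\subseteq R$.

The same argument applies if some element of $C'$ has a neighbor outside $C$.
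If neither $C$ nor $C'$ has such an element, the second alternative holds.
\end{proof}

The algorithm works with instances that have arbitrary potatoes, and whose
constraints are definable relations on distinct variables. Their arity will
never exceed the larger of two and the largest arity in $\A$. Such an instance
is \emph{arc consistent} if its potatoes are nonempty and each constraint is
subdirect in the product of the potatoes of its variables. By repeatedly
discarding unsupported values and tuples, we can in polynomial time either make
an instance arc consistent without changing its solutions, or find that it has
none. We write $R_{xy}$ for the projection of a constraint $R$ to two of its
variables.

Let $I$ be arc consistent. A \emph{node} is a pair $(x,C)$, where $C$ is a
component of $B_x$. For a constraint $R$ involving $x$, put
$R[x,C]=\{r\in R:r_x\in C\}$. We say that $R$ \emph{ties} $(x,C)$ to $(y,C')$
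if $R[x,C]=R[y,C']$. A class of nodes tied by $R$ has at most one node on each
variable. If $J$ is its set of variables and $(x,C)$ is one of its nodes, we
assign to it the constraint $\pr_JR[x,C]$. This constraint is subdirect in the
product of the components in the class.

The \emph{clusters} are the classes of the equivalence generated by the ties of
all constraints. Let $Z$ be a cluster with at most one node on each variable.
The instance $I_Z$ has the variables of $Z$, the components of $Z$ as potatoes,
and the constraints assigned to the tied classes inside $Z$. It is arc
consistent and its potatoes are strong.

A \emph{profile} $p$ selects one node $(x,p(x))$ on each variable so that every
$R_{xy}$ meets $p(x)\times p(y)$. If $p$ selects one of two tied nodes, then it
selects the other. So the nodes selected by $p$ form a union of clusters, each
with at most one node on each variable.

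\begin{proposition}\label{propFirst}
For every arc consistent instance $I$,
\[
\#I=\sum_{p}\ \prod_{Z}\#I_Z,
\]
where $p$ runs over the profiles and $Z$ over the clusters selected by $p$.
\end{proposition}

\begin{proof}
Each solution of $I$ determines a profile and restricts to a solution of $I_Z$
for each selected $Z$. Conversely, let $p$ be a profile and let $s$ be a union
of solutions of the selected $I_Z$. Suppose that $s$ violates a constraint $R$,
and take a hole $H$ for $s$ in $R$. We will show that $R$ ties $(x,p(x))$ to
$(y,p(y))$ for all $x,y\in H$. Then $H$ lies in the scope of a constraint of
one $I_Z$, which gives the contradiction $s_{|H}\in\pr_HR$.

If $R_{xy}$ does not contain $p(x)\times p(y)$, the nodes are tied by
Observation~\ref{obsComponents}. This covers the case $|H|=2$. So let $|H|\ge3$
and $p(x)\times p(y)\subseteq R_{xy}$. Proposition~\ref{propHole} gives affine
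pairs $P_x\ni s(x)$ and $P_y\ni s(y)$ such that
$r_x\in P_x\Leftrightarrow r_y\in P_y$ for all $r\in R$. These pairs are rigid,
so $P_x\subseteq p(x)$ and $P_y\subseteq p(y)$. Every element of $p(x)$ is
adjacent to $s(y)\in P_y$, and hence $p(x)=P_x$. Likewise $p(y)=P_y$, so the
nodes are tied.
\end{proof}

\begin{proposition}\label{propSecond}
Let $I$ be an arc consistent instance with strong potatoes. In polynomial time,
we can partition the variables into sets $V_0,\dots,V_k$ and write
\[
\#I=\prod_{i=0}^k n_i,
\]
where $n_i$ is either computed exactly, or given as the sum of the numbers of
solutions of at most $|A|$ instances on $V_i$. Each of these instances arises
by projecting the constraints of $I$ to $V_i$ and replacing every potato by a
proper subset.
\end{proposition}

\begin{proof}
Join $x$ and $y$ if $R_{xy}\ne B_x\times B_y$ for some constraint $R$. Let
$V_0$ consist of the variables whose potato is an affine pair. Suppose that
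$x\in V_0$ is joined to $y$ by $R_{xy}$. By Observation~\ref{obsSquare}(1), the
two elements of $B_x$ have disjoint sets of neighbors. Both sets are
singletons, because $\A$ is not forked. So $R_{xy}$ is a bijection and
$y\in V_0$.

Let $V_1,\dots,V_k$ be the connected components of the remaining variables, and
let $I_i$ be the projection of $I$ to $V_i$. To prove that
$\#I=\prod_i\#I_i$, it is enough to check that every hole $H$ in a constraint
lies inside one $V_i$. If $|H|=2$, its variables are joined. If $|H|\ge3$, take
the affine pairs $P_x$ from Proposition~\ref{propHole} and use its second part.
If $B_x=P_x$ for some $x\in H$, then the same holds for all $x\in H$, and
$H\subseteq V_0$. Otherwise any two variables of $H$ are joined.

By Corollary~\ref{corLinear}, $I_0$ is a system of linear equations over
$\Z_2$, so Gaussian elimination gives $\#I_0$. If $i\ge1$ and $V_i=\{x\}$, then
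$\#I_i=|B_x|$. For any other $i\ge1$, fix $x\in V_i$ and a spanning tree of
$V_i$. Applying Observation~\ref{obsTop} along the tree, we find for each
$\theta_{B_x}$-class $E$ and each $y\in V_i$ a $\theta_{B_y}$-class $E_y$ such
that every solution with $s(x)\in E$ has $s(y)\in E_y$. Thus $\#I_i$ is the
sum, over all $E$, of the numbers of solutions of $I_i$ with the potatoes
$E_y\subsetneq B_y$.
\end{proof}

It remains to evaluate the sum over profiles. Encoding chains by thresholds and
weights by implications is a standard technique, see~\cite{bdgjm,chen}. We need
a version in which the weights are part of the input.

\begin{observation}\label{obsLattice}
Suppose that we are given chains $K_x$ of size at most $|A|$, constraints that
are sublattices of products $K_x\times K_y$, and nonnegative rational weights
$w_x(i)$ for $i\in K_x$, written in binary. In polynomial time, we can find a
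rational $\lambda$ and an instance $\Phi$ of $\IMP$ such that
\[
\sum_p\prod_xw_x(p(x))=\lambda\cdot\#\Phi,
\]
where $p$ runs over the solutions of the constraints.
\end{observation}

\begin{proof}
Delete the elements of weight zero. The constraints remain sublattices, and if
a chain becomes empty we take $\lambda=0$. Write $K_x=\{0,\dots,k_x\}$, and
encode $p(x)$ by Boolean variables $u_{x,i}$, $1\le i\le k_x$, which say that
$p(x)\ge i$. The valid encodings are described by
$u_{x,i+1}\Rightarrow u_{x,i}$. Each constraint becomes a sublattice of a
Boolean cube of bounded dimension, and so a conjunction of implications and
unit clauses.

Up to the constant $w_x(0)$, the weight $w_x(p(x))$ is the product of the
ratios $w_x(i)/w_x(i-1)$ over the true variables $u_{x,i}$. Write such a ratio
as $\alpha/\beta$ with positive integers $\alpha,\beta$. After dividing
$\lambda$ by $\beta$, we need a factor $\alpha$ when $u=u_{x,i}$ is true and a
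factor $\beta$ when it is false.

There is a system of implications on $O(\log\alpha)$ variables with exactly
$\alpha$ solutions. Indeed, the empty system has one solution, a new
unconstrained variable doubles the number of solutions, and a new variable that
implies all the old ones increases it by one. Add such a system, with
$v\Rightarrow u$ for each of its variables $v$. It contributes $\alpha$ when
$u$ is true and $1$ when $u$ is false. A system with $\beta$ solutions and the
implications $u\Rightarrow v$ supplies the other factor.
\end{proof}

\begin{proposition}\label{propAlgorithm}
We have $\nCSP(\Ac)\leAP\BIS$. If $G$ has no soft edge, then $\nCSP(\Ac)$ is
solvable exactly in polynomial time.
\end{proposition}

\begin{proof}
Given an instance, make it arc consistent, returning $0$ if this fails. Form
the instances $I_Z$, apply Proposition~\ref{propSecond} to each of them, and
treat the resulting instances recursively. This gives a value for each $\#I_Z$.
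Put that value as a weight on one node of $Z$, and give all other nodes weight
one. By Proposition~\ref{propFirst}, $\#I$ is the weighted sum over profiles.
By Observation~\ref{obsComponents}, the constraints on profiles are
sublattices. So Observation~\ref{obsLattice} evaluates the sum by one query to
$\IMP$.

The largest size of a potato drops with each recursive call, so the depth of
the recursion is at most $|A|$. Each variable or constraint gives rise to a
bounded number of variables or constraints on the next level. Hence the number
of calls, the lengths of the weights, and the running time are all polynomial.

Suppose that the input has $n$ variables and that all oracle answers are
correct up to a factor $e^\delta$. Let $e^{\varepsilon_d}$ bound the error of
calls whose potatoes have at most $d$ elements. The weight of a profile is a
product in which at most $n$ factors are inexact, and each of these is a sum of
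results of recursive calls. Therefore
\[
\varepsilon_d\le\delta+n\varepsilon_{d-1},\qquad\varepsilon_0=0,
\]
and $\delta=\varepsilon/(|A|n^{|A|})$ gives the required accuracy. Taking
medians of repeated queries makes all oracle answers accurate with probability
at least $3/4$. Theorem~\ref{thmAP}(3) now gives the first claim.

If $G$ has no soft edge, then all pairs are rigid and all nonempty sets are
strong. Each arc consistent instance then has exactly one profile, so no oracle
is needed.
\end{proof}

We have proved the following trichotomy.

\begin{theorem}\label{thmMain}
Let $\A$ be a finite 3-conservative relational structure with finitely many
basic relations.
\begin{enumerate}
\item If $\A$ is frustrated or forked, then $\nCSP(\A)\eqAP\SAT$.
\item If $\A$ is neither, and has no Maltsev polymorphism, then
$\nCSP(\A)\eqAP\BIS$.
\item If $\A$ is neither, and has a Maltsev polymorphism, then $\nCSP(\A)$ is
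solvable exactly in polynomial time.
\end{enumerate}
It is decidable which case holds, and $\A$ and $\Ac$ fall into the same case.
\end{theorem}

\begin{proof}
Part (1) follows from Propositions~\ref{propFrustrated} and~\ref{propForked}
and Theorem~\ref{thmAP}(1). Parts (2) and (3) follow from
Corollaries~\ref{corMaltsev} and~\ref{corBIS} and
Proposition~\ref{propAlgorithm}. By Corollary~\ref{corMaltsev}, the case is
determined by which of finitely many relations are definable in $\Ac$.
\end{proof}

For binary relations, Kazda's theorem removes the second obstruction.

\begin{corollary}[Trichotomy for list homomorphisms to digraphs]
Let $\A$ be as in Theorem~\ref{thmMain}, with all basic relations unary or
binary. For example, $\A$ can be a digraph with all unary relations added. Then
$\nCSP(\A)$ is solvable in polynomial time if $\A$ has a Maltsev polymorphism,
equivalent to $\SAT$ if $\A$ is frustrated, and equivalent to $\BIS$ otherwise.
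\end{corollary}

\begin{proof}
A structure with a Maltsev polymorphism is not frustrated, so it is enough to
show that if $\A$ is not frustrated, then it has no affine pair. There is no
pair on which all polymorphisms of $\Ac$ act as projections, for on such a pair
every relation is definable and $G$ has a soft loop. For a conservative
structure, this means that $\Ac$ has a Taylor
polymorphism~\cite{bulatov-conservative}.

By~\cite{kazda}, the polymorphism algebra of a finite 3-conservative structure
with at most binary relations and a Taylor polymorphism generates a congruence
meet semidistributive variety. An affine pair would be a subalgebra whose
operations are affine over $\Z_2$. On its square, the kernels of $x$, $y$ and
$x+y$ would be congruences that violate meet semidistributivity.
\end{proof}

With ternary relations, the second obstruction does occur without the first.
Take the conservative structure on $\{0,1,2\}$ with the relation $x+y+z=0$ on
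$\{0,1\}$ and the equivalence with classes $\{0\}$ and $\{1,2\}$. Consider the
ternary operation that is the minority on each class and otherwise returns the
argument that is alone in its class. It is a Maltsev polymorphism, so the
structure is not frustrated. But $\{(0,0),(1,1),(1,2)\}$ is a fork, and
counting is equivalent to $\SAT$.

Three-element lists cannot be left out of the hypothesis. An example
from~\cite{kazda} shows this: take $\Z_2^2$ with all subsets of size one or
two, and the three equivalences given by the cosets of its two-element
subgroups. All these relations are affine subspaces, so the solutions can be
counted by Gaussian elimination. Once three-element lists are added, the
argument from the proof of Observation~\ref{obsTop} shows that the structure is
frustrated.

\section{Closing remarks}

For binary relations, our boundary agrees with the one for finding a solution
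of minimum cost. If there are no affine pairs, we can run our algorithm with
minima and sums in place of sums and products, and a minimum cut in place of
the oracle. If $\A$ is frustrated, the instances from
Proposition~\ref{propFrustrated} with $r=1$ encode the maximum independent set
problem. So, assuming $\mathsf P\ne\NP$, counting list homomorphisms to a
digraph falls into case (2) or (3) of Theorem~\ref{thmMain} exactly when its
minimum cost homomorphism problem is tractable. Hell and Rafiey describe these
digraphs by means of min-max orderings~\cite{hell-rafiey}. For higher arities
the two boundaries differ, because affine pairs make optimization hard and need
not make counting hard.

We have not tried to bound the number of occurrences of a variable. For
undirected graphs, the trichotomy persists on inputs of maximum degree
six~\cite{ggj}, and we do not know whether a single bound works for all
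conservative structures. It would also be interesting to classify the
2-conservative structures. There the shrinking argument is available only for
relations with two tuples, and some other way to control multiplicities would
be needed.

\end{document}
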